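\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}[1]{\tfrac{\partial}{\partial #1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Singular Contact Systems and\\ Corank $k$ Involutive Subdistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the canonical contact system on a jet space with any number $k$ of
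independent variables, in which each dependent variable has its own order. We
characterize it by means of corank $k$ involutive subdistributions, and we
extend to all $k$ the theory of its singular versions, developed so far for
$k=1$. Every singular contact system is locally a germ of one algebraic
distribution and has a polynomial normal form of bounded degree. At points of
defect one we obtain explicit forms of Kumpera-Ruiz type. We also determine
exactly the values of $k$ and of the orders for which the rank and involutivity
conditions alone imply generic equivalence to the contact system, and those for
which they imply the existence of polynomial normal forms. Both implications
always hold for $k\leq2$.
\end{abstract}

\section*{Introduction}

Fix an integer $k\geq1$ and a list $\n=(n_1,\ldots,n_m)$ of non-negative
integers. Let $J^{\n}$ be the space of jets of maps $\R^k\to\R^m$ whose $a$-th
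component is differentiated up to order $n_a$. It has coordinates
\[
x^1,\ldots,x^k,\qquad u^a_\sigma\quad(1\leq a\leq m,\ |\sigma|\leq n_a),
\]
where $\sigma=(\sigma_1,\ldots,\sigma_k)$ is a multi-index. Write $1_i$ for the
$i$-th unit multi-index. The equations
\[
du^a_\sigma-\sum_{i=1}^k u^a_{\sigma+1_i}\,dx^i=0,\qquad|\sigma|<n_a,
\]
define the \emph{canonical contact system} $\K^{\n}$. When all orders equal $n$,
this is the usual Cartan distribution on $J^n(\R^k,\R^m)$.

The problem of recognizing this distribution in arbitrary coordinates goes back
to Pfaff. For equal orders it was solved, after the classical work of Darboux,
Engel, von Weber, Cartan and Goursat, by Bryant~\cite{Br} for $n=1$ and by
Yamaguchi~\cite{Y1,Y2} for all $n$; see also~\cite{BCG} and the recent
paper~\cite{dL}. For $k=1$ and unequal orders, solutions were given by Gardner
and Shadwick~\cite{GS}, Respondek and Pasillas-L\'epine~\cite{RP}, and
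Vassiliou~\cite{V}.

If one keeps the rank and involutivity conditions of such a characterization but
drops the regularity condition at the base point, new germs appear. For $k=m=1$,
Kumpera and Ruiz~\cite{KR} put them in polynomial normal forms, and Montgomery
and Zhitomirskii~\cite{MZ} realized all of them on one manifold. For $k=1$, any
$m$ and equal orders, Pasillas-L\'epine and Respondek~\cite{PR} characterized the
contact system by corank one involutive subdistributions and found polynomial
normal forms at all singular points. These distributions are now called special
multi-flags; see Kumpera and Rubin~\cite{KRu}. Their universal model is described
by Mormul~\cite{Mo} and by Shibuya and Yamaguchi~\cite{SY}, who also reduced the
number of involutivity conditions.

For $k\geq2$ much less is known about singular points. The construction used for
curves breaks down, because the $k$-dimensional integral elements of a contact
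system need not form a manifold. Shibuya~\cite{Sh} studied this difficulty and
classified the singularities in the prolongation of $J^2(\R^2,\R)$, which is a
manifold. We know of no earlier normal form theorem, or universal model, for
general $k$.

\medskip

In this paper both main theorems of~\cite{PR} are extended to arbitrary $k$ and
$\n$. Theorem~\ref{thm-regular} characterizes $\K^{\n}$. For equal orders it is a
form of Yamaguchi's theorem, and for $k=1$ it is close to those of~\cite{RP,V};
the new case is that of $k\geq2$ and unequal orders. Our main contribution
concerns \emph{special flags}, that is, distributions which share with $\K^{\n}$
its ranks and its chain of involutive subdistributions. We prove that, on a
connected manifold, a special flag equivalent to $\K^{\n}$ near one point is
equivalent to it on a dense set. All its germs then occur in a single algebraic
model (Theorem~\ref{thm-model}) and have polynomial normal forms
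(Theorem~\ref{thm-poly}). The forms are explicit at points of defect at most one
(Theorem~\ref{thm-KR}), which for $k=1$ means at all points. At points of higher
defect they come from an existence argument. As in~\cite{PR}, we do not decide
when two normal forms are equivalent.

It remains to ask whether the assumption about one point can be removed.
Theorem~\ref{thm-sharp} answers this completely in terms of the integer
\begin{equation}\label{eq-Delta}
\Delta(k,\n)=\sum_{n_a\geq2}(n_a-1)\binom{n_a+k-3}{n_a}-(k-1)^2\qquad(k\geq2),
\end{equation}
with the convention $\Delta(1,\n)=-1$. All special flags are generically
equivalent to $\K^{\n}$ if and only if $\Delta<0$, and all of them have
polynomial normal forms if and only if $\Delta\leq0$.

\medskip

Section~\ref{sec-contact} contains the definitions and the characterization of
$\K^{\n}$. Section~\ref{sec-corank} explains how to find the involutive
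subdistributions that occur in it. The results on singular points are stated in
Section~\ref{sec-singular}, and all the theorems are proved in
Section~\ref{sec-proofs}. Two lemmas of algebraic geometry are placed in
Appendix~\ref{app}.

\section{The Canonical Contact System}\label{sec-contact}

Manifolds and maps are of class $C^\infty$. A \emph{distribution} $\D$ on $M$ is
a subbundle of $TM$, and two distributions are \emph{equivalent} if a
diffeomorphism carries one onto the other. For a submersion $\pi:M\to M'$ we put
$\pi^{-1}\D'=\{v\in TM:\pi_*v\in\D'\}$. The \emph{derived flag} of $\D$ is given
by $\D^{(0)}=\D$ and $\D^{(i+1)}=\D^{(i)}+[\D^{(i)},\D^{(i)}]$.

At each point $q$ the Lie bracket induces the \emph{bracket form}
\[
\omega:\Lambda^2\D(q)\longrightarrow T_qM/\D(q).
\]
Its kernel $\C(q)\subset\D(q)$ is the \emph{characteristic space}. A subspace of
$\D(q)$ on which $\omega$ vanishes is \emph{isotropic}, and an \emph{integral
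element} is an isotropic subspace of dimension $k$. If $\C$ has constant rank
then it is involutive, and $\D$ projects along every involutive subdistribution
of $\C$. We write $\C_i$ for the characteristic spaces of $\D^{(i)}$.

Put $n=\max n_a$, and let $m_i$ be the number of indices $a$ with $n_a=i$. The
list $\n-i$ is obtained by subtracting $i$ from each entry and deleting the
negative ones. Let
\[
N_i=\dim J^{\n-i}=k+\sum_{n_a\geq i}\binom{n_a-i+k}{k},
\]
so that $N_{n+1}=k$. We say that $\D$ has \emph{type} $(k,\n)$ if $\dim M=N_0$
and, at every point, the codimensions in $TM$ are
\[
\codim\D^{(i)}=N_{i+1}-k\quad(0\leq i\leq n),\qquad
\codim\C_i=N_i-m_i\quad(0\leq i<n).
\]
In particular $\D^{(n)}=\C_n=TM$. In all theorems we assume $n\geq1$. The case
$n=0$, in which $\D=TM$, only serves to start inductions.

\begin{theorem}[contact systems]\label{thm-regular}
A distribution $\D$ is locally equivalent at a point $p$ to $\K^{\n}$ if and only
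if the following conditions hold near $p$.
\begin{enumerate}
\item The distribution $\D$ has type $(k,\n)$.
\item For each $0\leq i<n$ with $m_{i+1}>0$, there is an involutive distribution
$\LL_i\subset\D^{(i)}\cap\C_{i+1}$ of corank $k$ in $\D^{(i)}$.
\item One can choose $\LL_{n-1}$ so that $\D(p)+\LL_{n-1}(p)=\D^{(n-1)}(p)$.
\end{enumerate}
\end{theorem}

Thus one involutivity condition is needed for each distinct positive order. A
point at which $\D$ is locally equivalent to $\K^{\n}$ will be called
\emph{regular}.

\section{Corank $k$ Involutive Subdistributions}\label{sec-corank}

We now show how to test conditions (ii) and (iii). Let $\D$ have type $(k,\n)$,
and let the $1$-forms $\theta^1,\ldots,\theta^{m_n}$ span the annihilator of
$\D^{(n-1)}$. Denote by $\mathcal W^a$ the kernel of the restriction of
$d\theta^a$ to $\D^{(n-1)}$. The next lemma is essentially contained in the
theorems of Darboux and Bryant; see~\cite{Br,BCG}.

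\begin{lemma}[the last subdistribution]\label{lem-top}
\mbox{}
\begin{enumerate}
\item Every isotropic subspace $B$ of codimension $k$ in $\D^{(n-1)}(q)$ contains
$\C_{n-1}(q)$. If such a $B$ exists, each $\mathcal W^a(q)$ has codimension $2k$
in $\D^{(n-1)}(q)$. If moreover $m_n\geq2$, then
$B=\mathcal W^1(q)+\mathcal W^2(q)$.
\item If $m_n=1$, then every Lagrangian subspace of
$\D^{(n-1)}(p)/\C_{n-1}(p)$ is induced by an involutive subdistribution of corank
$k$ in $\D^{(n-1)}$, defined near $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=\D^{(n-1)}(q)$ and $C=\C_{n-1}(q)$. The type gives $\dim D/C=k+km_n$.
The space $B+C$ is isotropic, of some codimension $k'\leq k$, and the bracket
form embeds $(B+C)/C$ into $\Hom(D/(B+C),\R^{m_n})$. Hence
$k+km_n\leq k'+k'm_n$. It follows that $k'=k$, that $C\subset B$, and that the
embedding is onto. The space $\mathcal W^a(q)$ therefore consists of the elements
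of $B$ whose image has zero $a$-th component. This proves (i).

If $m_n=1$, then $\D^{(n-1)}$ projects along $\C_{n-1}$ to a contact structure in
dimension $2k+1$. By Darboux's theorem this is given by
$dz+\sum(x^idy_i-y_idx^i)=0$, with $p$ over the origin. This structure has a
Legendre foliation and is invariant under the linear symplectic group, which is
transitive on Lagrangian subspaces. This proves (ii).
\end{proof}

For $i\leq n-2$, in the canonical system the intersection
$\D^{(i)}\cap\C_{i+1}$ itself has corank $k$ in $\D^{(i)}$. Also, for $n\geq2$
the space $\D(p)$ is isotropic in $\D^{(n-1)}(p)$. Theorem~\ref{thm-regular} and
Lemma~\ref{lem-top} therefore give a test that uses only differentiation and
linear algebra.

\begin{corollary}[a test for contact systems]
A distribution $\D$ of type $(k,\n)$ is locally equivalent at $p$ to $\K^{\n}$ if
and only if, near $p$:
\begin{enumerate}
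\item For each $0\leq i\leq n-2$ with $m_{i+1}>0$, the intersection
$\D^{(i)}\cap\C_{i+1}$ has corank $k$ in $\D^{(i)}$ and is involutive;
\item If $m_n\geq2$, then $\mathcal W^1+\mathcal W^2$ has corank $k$ in
$\D^{(n-1)}$, is involutive, and spans $\D^{(n-1)}(p)$ together with $\D(p)$;
\item If $m_n=1$, then the image of $\D(p)$ in $\D^{(n-1)}(p)/\C_{n-1}(p)$ has
dimension at least $k$.
\end{enumerate}
\end{corollary}

For unequal orders the inclusion $\LL_i\subset\C_{i+1}$ cannot be omitted from
Theorem~\ref{thm-regular}. The system
\[
du_0-u_1dx=du_1-u_2dx=dz-w\,du_2=0
\]
on $\R^6$ has type $(1,(2,1))$. Both $\D\cap\ker du_2$ and $\D^{(1)}\cap\ker dx$
are involutive of corank one, and condition (iii) of the theorem holds. But
$\D\cap\C_1=(\pd w,\pd{u_2}+w\pd z)$ is not involutive.

\section{Normal Forms for Singular Contact Systems}\label{sec-singular}

A distribution of type $(k,\n)$ is a \emph{special flag} if locally, for every
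$0\leq i<n$, there is an involutive distribution $\LL_i$ of corank $k$ in
$\D^{(i)}$ such that
\[
\C_i\subset\LL_i\subset\C_{i+1}.
\]
For $k=1$ and equal orders these are exactly the distributions considered
in~\cite[Theorem~3.2]{PR}, by the incidence lemmas in Section~4 of that paper. A
\emph{singular contact system} is a special flag whose regular points are dense.

For equal orders the last notion can be defined without mentioning the $\LL_i$:
every distribution of type $(k,\n)$ with dense regular points is a special flag.
Indeed, for $i\leq n-2$ we have $\C_{i+1}\subset\D^{(i)}$ by continuity, and we
take $\LL_i=\C_{i+1}$. If $m=1$, Lemma~\ref{lem-top} provides $\LL_{n-1}$. If
$m\geq2$, passing to a limit gives an isotropic subspace of codimension $k$ in
each $\D^{(n-1)}(q)$. By the same lemma these subspaces form a smooth subbundle,
which is involutive by continuity.

The \emph{defect} of a special flag at $p$ is the least codimension of
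$\D(p)+\LL_{n-1}(p)$ in $\D^{(n-1)}(p)$, over all choices of $\LL_{n-1}$. It lies
between $0$ and $k$. By Theorem~\ref{thm-regular}, it vanishes exactly at regular
points.

\medskip

We first describe the normal forms for defect at most one. They are families
$\kappa=(\kappa_1,\ldots,\kappa_k)$ of vector fields on $J^{\n}$, to which we
attach the distribution
\[
\D_\kappa=\Bigl(\kappa_1,\ldots,\kappa_k,\ \pd{u^a_\sigma}
\text{ for }|\sigma|=n_a\Bigr).
\]
For $n=0$ take $\kappa_i=\pd{x^i}$. Suppose that $\kappa'$ has been constructed on
$J^{\n-1}$, and consider the frame of $\D_{\kappa'}$ given by
\[
e_i=\kappa'_i,\qquad f^a_\sigma=\pd{u^a_\sigma}\quad(|\sigma|=n_a-1).
\]
For the \emph{regular prolongation} we keep this frame. For a \emph{singular
prolongation} we choose $b$ with $n_b\geq1$ and interchange the two fields $e_1$
and $f^b_{(n_b-1,0,\ldots,0)}$. In both cases we regard the frame as a family of
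vector fields on $J^{\n}$, with the same coordinate expressions, and set
\begin{equation}\label{eq-prol}
\kappa_i=e_i+\sum_{a,\sigma}P^a_{\sigma,i}\,f^a_\sigma,\qquad
P^a_{\sigma,i}=u^a_{\sigma+1_i}\quad\text{for }i\geq\cl\sigma .
\end{equation}
Here the \emph{class} $\cl\sigma$ is the largest $j$ with $\sigma_j>0$, and
$\cl0=1$; this bookkeeping is borrowed from Janet's theory of involutive systems.
The coefficients with $i<\cl\sigma$ are defined by requiring that
$\kappa_1,\ldots,\kappa_k$ span an integral element of $\D_{\kappa'}$. We shall
see in Lemma~\ref{lem-KR} that these quadratic equations have exactly one
solution, which is polynomial and is computed by the recursion~\eqref{eq-rec}. A
family obtained by $n$ such prolongations is a \emph{Kumpera-Ruiz normal form} on
$J^{\n}$.

\begin{theorem}[Kumpera-Ruiz normal forms]\label{thm-KR}
The germ of a distribution at $p$ is equivalent to a germ of $\D_\kappa$, for
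some Kumpera-Ruiz normal form $\kappa$ on $J^{\n}$, if and only if it is a
special flag of type $(k,\n)$ with defect at most one at $p$.
\end{theorem}

For $k=1$ the condition on the defect is empty and there is nothing to solve
in~\eqref{eq-prol}. With equal orders we then recover~\cite[Theorem~3.2]{PR},
whose constants arise from moving the base point to the origin.

As an example with $k=2$, let $X_1,X_2$ be the truncated total derivatives on
$J^2(\R^2,\R)$. Their singular prolongation is (compare~\cite{Sh})
\begin{align*}
\kappa_1&=\pd{u_{20}}+u_{30}X_1-u_{21}\pd{u_{11}}
 +(u_{21}^2+u_{30}u_{12})\pd{u_{02}},\\
\kappa_2&=X_2+u_{21}X_1+u_{12}\pd{u_{11}}+u_{03}\pd{u_{02}}.
\end{align*}
The origin has defect one. Nevertheless
$\D^{(i+1)}=\D^{(i)}+[\kappa_2,\D^{(i)}]$ near the origin, for all $i$. So the
ranks of the Lie flag, which single out the regular points in~\cite{PR}, no
longer do so for $k=2$.

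Higher defects also occur in singular contact systems. The vertical part of the
contact system on $J^1(\R^2,\R^2)$ is the space of $2\times2$ matrices. Near a
plane spanned by two invertible matrices, the integral elements form a manifold
carrying a singular contact system, with defect two at that plane. The next two
theorems cover all defects.

\begin{theorem}[universal model]\label{thm-model}
For every $k$ and $\n$ there is a smooth rational real algebraic variety
$S^{\n}$, containing $J^{\n}$ as a Zariski open subset, on which $\K^{\n}$
extends to an algebraic special flag $\E^{\n}$ of type $(k,\n)$ with the
following property. For any special flag $\D$ of type $(k,\n)$ on a connected
manifold, these conditions are equivalent:
\begin{enumerate}
\item $\D$ has at least one regular point;
\item $\D$ is a singular contact system;
\item Every germ of $\D$ is equivalent to a germ of $\E^{\n}$.
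\end{enumerate}
\end{theorem}

Call a germ of a distribution \emph{polynomial} if, in some coordinates, it is
spanned by pointwise independent polynomial vector fields. By Cramer's rule this
is the same as being defined by pointwise independent polynomial $1$-forms.

\begin{theorem}[polynomial normal forms]\label{thm-poly}
For every $k$ and $\n$ there are finitely many polynomial Pfaffian systems on
Euclidean spaces such that every germ of a singular contact system of type
$(k,\n)$ is defined, in suitable coordinates, by the pull-back of one of them
under an affine map. In particular all these germs are polynomial, of degree
bounded in terms of $k$ and $\n$.
\end{theorem}

The last theorem shows exactly when the existence of a regular point need not be
assumed.

\begin{theorem}[the sharp range]\label{thm-sharp}
Let $\Delta(k,\n)$ be the integer~\eqref{eq-Delta}.
\begin{enumerate}
\item All special flags of type $(k,\n)$ are singular contact systems if and only
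if $\Delta(k,\n)<0$.
\item All germs of special flags of type $(k,\n)$ are polynomial if and only if
$\Delta(k,\n)\leq0$.
\end{enumerate}
\end{theorem}

We have $\Delta=-1$ for $k\leq2$, whatever the orders. For $J^n(\R^3,\R^m)$ we
have $\Delta=m(n-1)-4$. The examples that we construct for $\Delta\geq0$ have
defect $k-1$ everywhere. Taking $k=3$, we see that a special flag of defect two
may have no polynomial form at all.

\section{Proof of the Main Theorems}\label{sec-proofs}

We begin with three lemmas on integral elements and prolongations, and then prove
the theorems in the order in which they were stated.

Let $\jj=(j_a)$ be a list of orders. The system $\K^{\jj}$ is spanned by the
commuting fields
\[
X_i=\pd{x^i}+\sum_a\sum_{|\sigma|<j_a}u^a_{\sigma+1_i}\pd{u^a_\sigma}
\]
and by the \emph{vertical} fields $\pd{u^a_\sigma}$ with $|\sigma|=j_a$. Let
$V=\R^k$, let $H_j(V)$ be the space of homogeneous polynomials of degree $j$ on
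$V$, and put $F=\bigoplus_aH_{j_a}(V)$. Identify the $X_i$ with the standard
basis of $V$, and $\pd{u^a_\sigma}$ with the monomial $x^\sigma/\sigma!$ in the
$a$-th summand. Each fibre of $\K^{\jj}$ becomes $V\oplus F$. Since
$[\pd{u^a_{\sigma+1_i}},X_i]=\pd{u^a_\sigma}$, the bracket form is
\begin{equation}\label{eq-form}
\omega(\xi+f,\eta+g)=\partial_\eta f-\partial_\xi g,
\qquad\xi,\eta\in V,\quad f,g\in F.
\end{equation}
Let $\Sigma_r$ be the set of integral elements $E\subset V\oplus F$ with
$\dim E\cap F=r$. For $r\geq1$ put
\[
\alpha_r=\sum_a\binom{r+j_a-1}{j_a},\qquad\beta_r=\sum_a\binom{r+j_a}{j_a+1},
\]
\[
\Delta_r=r(\alpha_r-r)-\beta_r=\sum_aj_a\binom{r+j_a-1}{j_a+1}-r^2 .
\]
A map $\eps:M\to\Gr_k(TM')$ covering a submersion $\pi:M\to M'$ defines on $M$
the \emph{tautological distribution} $q\mapsto\pi_*^{-1}(\eps(q))$.

\begin{lemma}[integral elements]\label{lem-strata}
\mbox{}
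\begin{enumerate}
\item If some $j_a$ is positive, the characteristic space of $\K^{\jj}$ is
$\bigoplus_{j_a=0}H_0(V)$. If all $j_a$ are positive, an isotropic subspace that
projects onto $V$ has dimension $k$.
\item The manifold $J^{\jj}\times\Sigma_0$, with its tautological distribution,
is $J^{\jj+1}$ with the system $\K^{\jj+1}$.
\item For $1\leq r\leq k-1$, the set $\Sigma_r$ is empty or is a smooth rational
variety of dimension $\dim\Sigma_0+\Delta_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is read off from~\eqref{eq-form}. A subspace $E\subset V\oplus F$ is
given by its projection $U\subset V$, by $Z=E\cap F$, and by a linear map
$\lambda:U\to F$ defined modulo $\Hom(U,Z)$. It is isotropic if and only if
\[
Z\subset F_U:=\bigoplus_aH_{j_a}(V/U)\quad\text{and}\quad
\partial_\eta\lambda(\xi)=\partial_\xi\lambda(\eta)\ \text{ for }\xi,\eta\in U.
\]
By the Poincar\'e lemma, the second condition means that
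$\lambda(\xi)=\partial_\xi g$ for some $g\in\bigoplus H_{j_a+1}(V)$, unique
modulo $\bigoplus H_{j_a+1}(V/U)$.

For $r=0$, take the derivatives of $g$ of top order as coordinates $u^a_\rho$.
Then $E$ is spanned by the vectors
$X_i+\sum_{|\sigma|=j_a}u^a_{\sigma+1_i}\pd{u^a_\sigma}$, which gives (ii). For
$r\geq1$, we see that $\Sigma_r$ is a vector bundle of rank
$\dim\Sigma_0-\beta_r-r(k-r)$ over the variety of pairs $(U,Z)$. The latter is a
Grassmann bundle over $\Gr_{k-r}(V)$, of total dimension
$r(k-r)+r(\alpha_r-r)$. This gives (iii).
\end{proof}

The next statement is a version of Tanaka's realization lemma, on which
Yamaguchi's approach~\cite{Y1,Y2} also rests.

\begin{lemma}[Gauss map]\label{lem-gauss}
Let $\pi:M\to M'$ be a submersion such that $\LL=\ker\pi_*$ is a subdistribution
of corank $k$ in $\D$. Then $\D$ is the tautological distribution of the
\emph{Gauss map} $\eps(q)=\pi_*\D(q)$. For $v\in\LL(q)$ and $w\in\D(q)$ we have
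\begin{equation}\label{eq-gauss}
\pi_*\omega(v,w)=(\eps_*v)(\pi_*w),
\end{equation}
where $\eps_*v$ is regarded as an element of $\Hom(\eps(q),TM'/\eps(q))$. Hence
$\ker\eps_*=\LL\cap\C$. Moreover, $\eps$ takes values in the integral elements of
a distribution $\D'$ if and only if $\D^{(1)}\subset\pi^{-1}\D'$.
\end{lemma}

\begin{proof}
In suitable coordinates $\pi(y,z,s)=(y,z)$, and $\D$ is spanned by the fields
$\pd{s^l}$ and $\pd{y^i}+\sum_jp^j_i\pd{z^j}$. Then $\eps=(y,z,p)$, and both
sides of~\eqref{eq-gauss} are given by the derivatives
$\partial p^j_i/\partial s^l$. The last assertion holds because the bracket form
of $\pi^{-1}\D'$ is the pull-back of that of $\D'$.
\end{proof}

\begin{lemma}[deprolongation]\label{lem-down}
Let $n\geq1$ and $\dim M=N_0$. A distribution $\D$ on $M$ is a special flag of
type $(k,\n)$ if and only if there are, locally, a submersion $\pi:M\to M'$ and a
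special flag $\D'$ of type $(k,\n-1)$ on $M'$ such that $\ker\pi_*$ has corank
$k$ in $\D$, $\D^{(1)}=\pi^{-1}\D'$, and $\C_0$ is a subbundle of $\ker\pi_*$ of
rank $m_0$.
\end{lemma}

\begin{proof}
Taking preimages under a submersion preserves codimensions and involutivity, and
commutes with forming derived distributions and characteristic spaces. This
proves sufficiency. For necessity, let $\pi$ be the local quotient by $\LL_0$.
Since $\LL_0\subset\C_1\subset\LL_1\subset\cdots$, the distributions $\D^{(1)}$
and $\LL_i$, $i\geq1$, project to $M'$.
\end{proof}

Passing to the quotient by $\C_0$ shows that a special flag is locally the
product of $T\R^{m_0}$ with a special flag that has no variable of order zero.
\emph{In the inductive steps for Theorems~\ref{thm-KR}, \ref{thm-model}
and~\ref{thm-sharp} we therefore assume $m_0=0$}, and multiply by $\R^{m_0}$
afterwards. With this assumption $(\n-1)+1=\n$, and by Lemma~\ref{lem-gauss} the
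Gauss map $\eps$ of $\D$ is an immersion into $\Gr_k(TM')$ whose values are
integral elements of $\D'$.

\begin{proof}[Proof of Theorem~\ref{thm-regular}]
By~\eqref{eq-form}, the $i$-th derived distribution of $\K^{\n}$ is the preimage
of $\K^{\n-i}$. Let $\LL_i$ be the kernel of the projection to $J^{\n-i-1}$.
Together with Lemma~\ref{lem-strata}(i), this shows that the conditions are
necessary.

Conversely, by (iii) we can choose first integrals $x^1,\ldots,x^k$ of
$\LL_{n-1}$ whose differentials are independent on $\D$ near $p$. For
$i=n,\ldots,0$ we construct a submersion $\pi_i:M\to J^{\n-i}$, with these
functions as independent variables, such that $\D^{(i)}=\pi_i^{-1}\K^{\n-i}$.
The map $\pi_0$ will be the required equivalence. For $\pi_n$ take a complete
system of first integrals of $\LL_{n-1}$ that includes the $x^j$.

Suppose that $\pi_{i+1}$ is given. We first arrange that $\ker(\pi_{i+1})_*$ is a
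subdistribution of corank $k$ in $\D^{(i)}$. This is already so for $i=n-1$. For
$i\leq n-2$ write $\pi_{i+1}=(\bar\pi,v)$, where $v$ consists of the $m_{i+1}$
variables of order zero. By Lemma~\ref{lem-strata}(i), $\ker\bar\pi_*=\C_{i+1}$.
The space $\bar\pi_*\D^{(i)}(q)$ is isotropic and projects onto $V$, so it has
dimension $k$. Thus $\D^{(i)}\cap\C_{i+1}$ has corank $k$ in $\D^{(i)}$, and
codimension $N_{i+1}$ in $TM$. It equals $\C_{i+1}$ if $m_{i+1}=0$, and $\LL_i$
otherwise. In the second case we replace $v$ by functions that complete
$\bar\pi$ to a system of first integrals of $\LL_i$. This does not change
$\pi_{i+1}^{-1}\K^{\n-i-1}$.

Now let $\eps$ be the Gauss map of $\D^{(i)}$ with respect to $\pi_{i+1}$. By
Lemmas~\ref{lem-strata}(ii) and~\ref{lem-gauss}, it takes values in
$J^{(\n-i-1)+1}$, which has dimension $N_i-m_i$. The kernel of $\eps_*$ lies in
$\C_i$, which has codimension $N_i-m_i$. So $\eps$ is a submersion, and
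$\D^{(i)}$ is the preimage of the contact system. We obtain $\pi_i$ by adjoining
to $\eps$ any $m_i$ further independent functions.
\end{proof}

\begin{lemma}[polynomial prolongations]\label{lem-KR}
At each step of the construction~\eqref{eq-prol}, the missing coefficients exist,
are unique, and are polynomials. The distribution $\D_\kappa$ is a special flag
of type $(k,\n)$ with defect at most one everywhere.
\end{lemma}

\begin{proof}
Write $\hat\sigma=(\sigma_2,\ldots,\sigma_k)$, and order such vectors
componentwise. Give $u^a_\sigma$ the weight $\hat\sigma$ and $x^i$ the weight
$-\hat1_i$; in particular $x^1$ has weight zero. The weight of $\pd z$ is minus
that of $z$. Along with the lemma we prove, by induction on $n$:
\begin{itemize}
\item[(a)] The field $\kappa_i$ is polynomial and homogeneous of weight
$\hat1_i$, and its coefficients do not involve $x^2,\ldots,x^k$. The frame of
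$\D_\kappa$ formed by the $\kappa_i$ and the vertical fields is dual to
$dt,dx^2,\ldots,dx^k$ and the $du^a_\sigma$ with $|\sigma|=n_a$, where $t$ is one
of the coordinates.
\item[(b)] On some non-empty open set, $\D_\kappa$ is equivalent to $\K^{\n}$ by
a map that preserves the span of the vertical fields.
\end{itemize}
For $n=0$ these hold with $t=x^1$. A regular prolongation keeps $t$, and a
singular one replaces it by $u^b_{(n_b-1,0,\ldots,0)}$.

The interchanged fields both have weight zero. So in either case $e_i$ has weight
$\hat1_i$ and $f^a_\sigma$ has weight $-\hat\sigma$. For the moment, regard all
the $P^a_{\sigma,i}$ as indeterminates of weight $\hat\sigma+\hat1_i$. They are
the fibre coordinates of a chart of $\Gr_k(\D_{\kappa'})$. Call $P^a_{\sigma,i}$
\emph{free} if $i\geq\cl\sigma$. The free coordinates correspond bijectively to
the new variables $u^a_{\sigma+1_i}$. For $n=1$ all of them are free.

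For $n\geq2$, write the previous prolongation as
$\kappa'_i=e'_i+\sum Q^a_{\tau,i}f'^{\,a}_\tau$. The bracket form of
$\D_{\kappa'}$ takes values in the span of the classes of the $f'^{\,a}_\tau$;
let $\omega^a_\tau$ be its components. By (a), their values on the frame are
homogeneous polynomials in variables of non-negative weight, and $\omega^a_\tau$
raises weights by $\hat\tau$. They vanish on pairs of vertical vectors, and
\begin{equation}\label{eq-vert}
\omega^a_\tau(w,\kappa'_i)=w(Q^a_{\tau,i})\quad\text{for vertical }w .
\end{equation}

Let $i<c=\cl\sigma$ and $\tau=\sigma-1_c$, so that $Q^a_{\tau,c}=u^a_\sigma$.
Every integral element in the chart satisfies
\[
0=\omega^a_\tau(\kappa_i,\kappa_c)=\omega^a_\tau(e_i,\kappa_c)
+\sum_{d,\rho}P^d_{\rho,i}\,\omega^a_\tau(f^d_\rho,\kappa_c).
\]
The coefficient of $P^d_{\rho,i}$ has weight $\hat\sigma-\hat\rho$, so it is zero
unless $\hat\rho\leq\hat\sigma$. If $\hat\rho=\hat\sigma$, it cannot involve the
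coordinates $P$ occurring in $\kappa_c$, whose weights are non-zero. Since
$\hat\rho\neq0$, the field $f^d_\rho$ is vertical, and by~\eqref{eq-vert} the
coefficient is $\partial u^a_\sigma/\partial u^d_\rho$. The equation thus reads
\begin{equation}\label{eq-rec}
P^a_{\sigma,i}=-\omega^a_\tau(e_i,\kappa_c)
-\sum_d\sum_{\hat\rho<\hat\sigma}P^d_{\rho,i}\,\omega^a_\tau(f^d_\rho,\kappa_c).
\end{equation}
Its weight $\hat\sigma+\hat1_i$ has no component of index greater than $c$. Hence
each $P^d_{\rho,c}$ that occurs in it has $\cl\rho\leq c$, and is free. By
induction on $|\hat\sigma|$, formula~\eqref{eq-rec} expresses every
$P^a_{\sigma,i}$ as a homogeneous polynomial in the free coordinates and the
coordinates of $J^{\n-1}$. The integral elements in the chart therefore form an
algebraic subset of a polynomial graph $\Gamma\cong J^{\n}$.

We have used only some of the equations. The others hold identically on $\Gamma$
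as soon as this algebraic subset has dimension $N_0$. In the regular chart this
follows from (b) for $\kappa'$ and Lemma~\ref{lem-strata}(ii), which also give
(b) for $\kappa$. An element of the regular chart lies in the $b$-th singular
chart exactly when its free coordinate $u^b_{(n_b,0,\ldots,0)}$ is non-zero. So
both conclusions pass to the singular charts. This proves existence, uniqueness,
(a) and (b).

Let $\pi:J^{\n}\to J^{\n-1}$ be the projection. By Lemma~\ref{lem-gauss},
$\D_\kappa^{(1)}\subset\pi^{-1}\D_{\kappa'}$. Equality holds because all
$P^a_{\sigma,k}$ are free, so that $[\pd{u^a_{\sigma+1_k}},\kappa_k]=f^a_\sigma$.
Suppose that $\sum\xi^i\kappa_i+w$, with $w$ vertical, is characteristic. For
$\sigma=(n_a-1,0,\ldots,0)$ all $P^a_{\sigma,i}$ are free. Pairing with
$\pd{u^a_{\sigma+1_i}}$ and taking the component along $f^a_\sigma$ gives
$\xi^i=0$. Then $w$ annihilates all the $P^a_{\sigma,i}$, so $w=0$. By
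Lemma~\ref{lem-down}, $\D_\kappa$ is a special flag, with $\LL_{n-1}$ the kernel
of the projection to $J^{\n-n}$. The forms $dx^2,\ldots,dx^k$ vanish on
$\LL_{n-1}$ and are independent on $\D_\kappa$, so the defect is at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-KR}]
Necessity is part of Lemma~\ref{lem-KR}. If the defect at $p$ is at most one,
some $\LL_{n-1}$ has first integrals $x^2,\ldots,x^k$ whose differentials are
independent on $\D(p)$. We show by induction on $n$ that there is an equivalence
with a normal form in which these functions are the coordinates of the same name.
This is clear for $n=0$.

The functions descend to the manifold $M'$ of Lemma~\ref{lem-down}, so we may
assume that $\D'=\D_{\kappa'}$. It suffices to show that $E=\eps(p)$ lies in the
regular chart or in one of the singular charts. For then $\eps$ is an immersion
into the corresponding graph $\Gamma\cong J^{\n}$, hence a local diffeomorphism,
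and it carries $\D$ to $\D_\kappa$.

The forms $dx^2,\ldots,dx^k$ are independent on $E$. Their common kernel in $E$
is spanned by a vector
\[
w=\xi\kappa'_1+\sum_{|\sigma|=n_a-1}w^a_\sigma\pd{u^a_\sigma}\neq0 .
\]
If $\xi\neq0$, then $E$ is in the regular chart. If $w^b_\sigma\neq0$ for some
$\sigma$ with $\hat\sigma=0$, then $E$ is in the $b$-th singular chart. Suppose
that neither holds, and choose $w^a_\sigma\neq0$ with $|\hat\sigma|$ minimal.
Then $c=\cl\sigma\geq2$; put $\tau=\sigma-1_c$. The space $E$ contains a vector
$v$ equal to $\kappa'_c+\eta\kappa'_1$ modulo vertical vectors. The polynomial
$Q^a_{\tau,1}$ has weight $\hat\tau<\hat\sigma$, so $w(Q^a_{\tau,1})=0$ by
minimality. Now~\eqref{eq-vert} gives
\[
\omega^a_\tau(w,v)=w(u^a_\sigma)+\eta\,w(Q^a_{\tau,1})=w^a_\sigma\neq0,
\]
which is impossible because $E$ is isotropic.
\end{proof}

In what follows, varieties are quasi-projective and defined over $\R$, and
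\emph{rational} means birational over $\R$ to an affine space. When a smooth
variety is treated as a manifold, its set of real points is meant. Let $S'$ be a
smooth variety and $A\subset\Gr_k(TS')$ a closed rational subvariety. Denote by
$A^\circ$ the Zariski open subset of the normalization of $A$ formed by the
smooth points at which the projection to $S'$ is a submersion. The tautological
distribution on $A^\circ$ is algebraic.

\begin{proof}[Proof of Theorem~\ref{thm-model}]
\emph{The model.} For $n=0$ take $S^{\n}=J^{\n}$. Suppose that $S^{\n-1}$ has
been constructed, and let $\mathcal V\subset\Gr_k(TS^{\n-1})$ be the closed
subvariety of integral elements of $\E^{\n-1}$. By Lemma~\ref{lem-strata}(ii), it
contains $J^{\n}$ as a Zariski open subset. Let $A$ be the Zariski closure of
$J^{\n}$, let $\pi:A^\circ\to S^{\n-1}$ be the projection, and let $\E$ be the
tautological distribution on $A^\circ$. Its bracket form takes values in
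$\pi^{-1}\E^{\n-1}/\E$. Define $S^{\n}\subset A^\circ$ as the Zariski open set
where this form is surjective and has zero characteristic space, and let
$\E^{\n}$ be the restriction of $\E$.

Then $S^{\n}$ contains $J^{\n}$, and $\E^{\n}$ is a special flag by
Lemma~\ref{lem-down}. The complement of $J^{\n}$ has smaller dimension, so it is
nowhere dense in the manifold $S^{\n}$. Hence (iii) implies (ii), which implies
(i).

\emph{A local statement.} Let $\D$ be a special flag, and let $x^1,\ldots,x^k$ be
functions, independent at $p$, which are first integrals of some $\LL_{n-1}$ if
$n\geq1$. Let $\Omega$ be the open set where their differentials are independent
on $\D$, and assume that $p\in\overline\Omega$. We claim that near $p$ there is
an equivalence of $\D$ with $\E^{\n}$ that maps $\Omega$ into $J^{\n}$, with the
$x^i$ as independent variables.

This is clear for $n=0$. For $n\geq1$, apply the claim to the flag $\D'$ of
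Lemma~\ref{lem-down}. We may then assume that $M'\subset S^{\n-1}$ and that the
immersion $\eps:M\to\mathcal V$ maps $\Omega$ into $J^{\n}$. By
Lemma~\ref{lem-branch}(i), with $A'=\mathcal V\setminus J^{\n}$, it maps a whole
neighborhood of $p$ into $A$. By Lemma~\ref{lem-branch}(ii), it lifts to a local
diffeomorphism $\phi$ into the smooth part of the normalization of $A$. As
$M\to M'$ is a submersion, $\phi$ takes values in $A^\circ$ and carries $\D$ to
$\E$. Since $\D^{(1)}=\pi^{-1}\D'$ and $\C_0=0$, the image of $\phi$ lies in
$S^{\n}$. This proves the claim.

\emph{Conclusion.} Let $p$ be the limit of a sequence of regular points $q_l$.
After passing to a subsequence, we can choose $\LL_{n-1}$ near $p$ so that
$\D+\LL_{n-1}=\D^{(n-1)}$ at every $q_l$. This is trivial for $n=1$, and follows
from the uniqueness of $\LL_{n-1}$ if $m_n\geq2$. In the remaining case the
images of $\D(q_l)$ in $\D^{(n-1)}/\C_{n-1}$ are Lagrangian. We may assume that
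they converge, and use Lemma~\ref{lem-top}(ii) to choose $\LL_{n-1}$ transversal
to the limit.

Take a complete system of first integrals of $\LL_{n-1}$. Along a further
subsequence, the same $k$ of them have independent differentials on $\D(q_l)$. So
the claim applies, and the germ of $\D$ at $p$ is equivalent to a germ of
$\E^{\n}$. In particular, regular points are dense near $p$. The closure of the
set of regular points is therefore open. If (i) holds, this closure is the whole
connected manifold, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
By Theorem~\ref{thm-model}, it suffices to prove the statement for the germs of
an algebraic distribution $\E$ on a smooth rational variety $S$. Near a given
real point take an affine open set $U\subset S$, embedded in $\mathbb A^\ell$, on
which the annihilator of $\E$ has a basis of regular $1$-forms $\theta_j$.
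Lemma~\ref{lem-retract} gives a rational retraction
$\rho:\mathbb A^\ell\dashrightarrow U$ that is regular at the point. Choose a
polynomial $h$, non-zero at the point, such that $\rho$ is regular where
$h\neq0$ and the forms $h\rho^*\theta_j$ are polynomial.

Let $z$ be any real point of $U$ with $h(z)\neq0$, and let $\lambda$ be an affine
parametrization of the tangent space of $U$ at $z$, with $\lambda(0)=z$. Then
$\rho\circ\lambda$ is a local diffeomorphism at $0$. Hence the forms
$\lambda^*(h\rho^*\theta_j)$ define a germ equivalent to that of $\E$ at $z$.
The Zariski topology is Noetherian, so finitely many of the sets
$U\cap\{h\neq0\}$ cover the real points of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
We apply Lemma~\ref{lem-strata} to $\jj=\n-1$. For $k\geq2$ we then have
$\Delta:=\Delta(k,\n)=\Delta_{k-1}$. The identity
\[
1+\frac{\Delta_r}{r^2}=\frac{r-1}{r}\sum_{j_a\geq1}
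\frac{j_a}{(j_a+1)!}\prod_{l=1}^{j_a-1}(r+l)
\]
shows that $\Delta\leq0$ implies $\Delta_r<0$ for $1\leq r<k-1$. It also follows
from $\Delta\leq0$ that $\Delta(k,\n-1)<0$. Indeed, this is automatic for
$k\leq2$ or $n=1$, and otherwise the sum in~\eqref{eq-Delta} decreases strictly
when $\n$ is replaced by $\n-1$.

\medskip
\noindent\emph{The case $\Delta<0$.} We use induction on $n$. The flag $\D'$ is a
singular contact system, so by Theorem~\ref{thm-model} we may assume that
$M'\subset S^{\n-1}$. On a dense open subset of $M$, the immersion $\eps$ takes
values in $J^{\n-1}\times\Sigma_r$, with $r$ locally constant. The value $r=k$
cannot occur there, since $x^1$ would be a first integral of $\D$, whereas
$\D^{(n)}=TM$. If $1\leq r\leq k-1$, the target has dimension $N_0+\Delta_r$,
which forces $\Delta_r\geq0$. Thus $r=0$, and these points are regular by
Lemma~\ref{lem-strata}(ii). By Theorem~\ref{thm-poly}, all germs are polynomial.

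\medskip
\noindent\emph{The case $\Delta=0$.} We may take $M$ connected and, by the
previous case, $M'\subset S^{\n-1}$. If $\D$ has a regular point,
Theorems~\ref{thm-model} and~\ref{thm-poly} apply. If not, the same argument
gives $r=k-1$ on a dense set. So $\eps$ maps $M$ into the Zariski closure $A$ of
$J^{\n-1}\times\Sigma_{k-1}$, which is rational of dimension $N_0$. By
Lemma~\ref{lem-branch}(ii), $\D$ is locally equivalent to the tautological
distribution on $A^\circ$. Its germs are polynomial by the proof of
Theorem~\ref{thm-poly}.

\medskip
\noindent\emph{Flags without regular points for $\Delta\geq0$.} Here $k\geq3$ and
$n\geq2$. Put $r=k-1$, and fix a line $U=\R\xi\subset V$. Choose an
$r$-dimensional subspace $Z$ in a summand $H_{n-1}(V/U)$ of $F_U$. Then
$E_0=U\oplus Z$ belongs to $\Sigma_r$ and meets the characteristic space of
$\K^{\n-1}$ only in zero. Let $Q=(V\oplus F)/E_0$. The map
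$\partial_\xi:\bigoplus H_{j_a+1}(V)\to F$ is onto, with kernel of dimension
$\beta_r$, so
\[
\dim Q=\dim F=\dim\Sigma_0-\beta_r .
\]

Let $T\subset\Hom(E_0,Q)$ be the tangent space of $\Sigma_r$ at $E_0$. Every
vector of $V\oplus F$ close to $\xi$ lies in an element of $\Sigma_r$ close to
$E_0$, which can be chosen to depend smoothly on it. Hence evaluation at $\xi$
maps some subspace $T_1\subset T$ isomorphically onto $Q$. Varying $Z$ alone, we
see that $T$ also contains $\Hom(E_0/U,F_U/Z)$, of dimension
\[
r(\alpha_r-r)=\Delta+\beta_r\geq\beta_r\geq r .
\]
Inside it choose a subspace $T_2$ of dimension $\beta_r$ that contains all maps
into one fixed line. The space $T'=T_1\oplus T_2$ has dimension $\dim\Sigma_0$.
The images of its elements span $Q$, and their kernels intersect in zero.

Let $M$ be any submanifold of $J^{\n-1}\times\Sigma_r$ through $p=(0,E_0)$ with
$T_pM=T_0J^{\n-1}\oplus T'$, and let $\D$ be its tautological distribution. Then
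$\dim M=N_0$. By Lemma~\ref{lem-gauss}, the two properties of $T'$ give
$\D^{(1)}=\pi^{-1}\K^{\n-1}$ and $\C_0=0$ at $p$, and hence near $p$. By
Lemma~\ref{lem-down}, $\D$ is a special flag near $p$.

Every choice of $\LL_{n-1}$ contains $\pi^{-1}F$. For $n\geq3$ this is because
$\pi^{-1}F\subset\C_{n-1}$. For $n=2$, the inequality $\Delta\geq0$ forces
$m_2\geq3$, so $\pi^{-1}F$ is the only choice, by Lemma~\ref{lem-top}. Since
$\D\cap\pi^{-1}F$ has corank one in $\D$, the defect is $k-1$ at every point.
This completes the proof of (i).

\medskip
\noindent\emph{Non-polynomial flags for $\Delta>0$.} We use the freedom in the
choice of $M$. Take a standard affine chart of $\Gr_k(TJ^{\n-1})$ around $p$.
Among its coordinates select $w=(w_1,\ldots,w_{N_0})$, independent on $T_pM$, and
$v=(v_1,\ldots,v_\Delta)$, so that $(w,v)$ are local coordinates on
$J^{\n-1}\times\Sigma_r$. Then $M$ is a graph $v=g(w)$, and only the $1$-jet of
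$g$ at $w(p)$ is prescribed. Choose $g$ so that its Taylor coefficients of order
at least two are algebraically independent over $\mathbb Q$. They can be taken
small enough for the series to converge.

Suppose that the germ of $\D$ at $p$ is equivalent to a germ $\mathcal P$ at
$0\in\R^{N_0}$ spanned by independent polynomial fields. Let $K$ be the finitely
generated field generated by their coefficients. By the choice of $Z$ we have
$\ker\pi_*=\D\cap\C_1$ near $p$. The corresponding subdistribution $\LL$ of
$\mathcal P$ is thus computed by taking brackets and solving linear systems of
constant rank. So it has a frame with Taylor coefficients in $K$. Normalize the
first integrals of $\LL$ to be the coordinates on a coordinate subspace
complementary to $\LL(0)$. Their Taylor coefficients are then determined
recursively, and lie in $K$. The same is therefore true of the Gauss map
$\eps_{\mathcal P}:\R^{N_0}\to\Gr_k(T\R^{N_1})$.

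The equivalence descends to a local diffeomorphism $\psi:\R^{N_1}\to J^{\n-1}$,
and $M$ is the image of $\Psi=\psi_*\circ\eps_{\mathcal P}$. Thus
$g=(v\circ\Psi)\circ(w\circ\Psi)^{-1}$. The coefficients of the $s$-jet of $g$
lie in the field generated by $K$ and the $(s+1)$-jet of $\psi$, whose
transcendence degree is $O(s^{N_1})$. But at least $\binom{N_0+s}{s}-N_0-1$ of
them are algebraically independent, and $N_0>N_1$. For large $s$ this is a
contradiction.

Finally, the product of this example with $T\R^{m_0}$ is not polynomial either.
Otherwise we would get a polynomial form of $\D$ by restricting the defining
$1$-forms to an affine subspace complementary to the characteristic space.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{lemma}[smooth branches]\label{lem-branch}
Let $G$ be a smooth variety and $A\subset G$ a closed, geometrically irreducible
subvariety of dimension $d$. Let $\eps:M\to G$ be a $C^\infty$ immersion of a
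$d$-dimensional manifold, and let $p\in M$.
\begin{enumerate}
\item Suppose that $\eps(M)\subset A\cup A'$, where $A'$ is Zariski closed and
does not contain $A$. If $p$ lies in the closure of the interior of
$\eps^{-1}(A)$, then $\eps$ maps a neighborhood of $p$ into $A$.
\item If $\eps(M)\subset A$, then near $p$ the map $\eps$ lifts to a
diffeomorphism onto an open set of smooth real points of the normalization of
$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G$ is affine. For (i), consider the homomorphism from $\R[G]$
to $\R[[t_1,\ldots,t_d]]$ that sends $h$ to the Taylor series of $h\circ\eps$ at
$p$. Its kernel $\mathfrak p$ is prime, and by hypothesis it contains the ideal
$I(A)$. Since $\eps$ is an immersion, the image contains $d$ algebraically
independent elements. Hence $\mathfrak p=I(A)$. Choose
$h\in I(A')\setminus I(A)$. Some derivative of $h\circ\eps$ is non-zero at $p$,
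so near $p$ the zero set of $h\circ\eps$ has empty interior. Outside this set
$\eps$ takes values in $A$, and (i) follows by continuity.

For (ii) we use a theorem of Malgrange~\cite[Chapter~VI, Proposition~3.11]{Ma}: a
germ of a $d$-dimensional $C^\infty$ submanifold contained in a real analytic
germ of dimension $d$ is analytic. The image germ of $\eps$ at $p$ can therefore
be complexified. The result is a smooth $d$-dimensional germ in $A(\mathbb C)$,
hence a local irreducible component of it. This component corresponds to exactly
one point $z$ of the normalization. Being smooth, it is isomorphic to the germ of
the normalization at $z$. It is invariant under conjugation, so $z$ is real and
the isomorphism respects real points.
\end{proof}

The last lemma is a special case of a theorem of
Banecki~\cite{Ba}. For completeness we recall his argument.

\begin{lemma}[Banecki]\label{lem-retract}
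Let $U\subset\mathbb A^\ell$ be a smooth closed rational subvariety containing
the origin. There is a rational map $\rho:\mathbb A^\ell\dashrightarrow U$,
regular at the origin, whose restriction to $U$ is the identity.
\end{lemma}

\begin{proof}
Let $d=\dim U$. Extend a birational map $U\dashrightarrow\mathbb A^d$ to
$\mathbb A^\ell$ and compose it with its inverse. We get a rational map
$R=(R_1,\ldots,R_\ell)/R_0$ into $U$, with polynomials $R_j$ such that
$h=R_0|_U\neq0$ and $R_j|_U=hz_j$, where the $z_j$ are the coordinates on $U$. If
$h(0)\neq0$, take $\rho=R$.

Otherwise choose a generic real linear subspace $W$ of codimension $d$. It is
transversal to $U$ at $0$, and the projection along $W$ is finite on $U$. It
meets the complex zero set of $h$ only at $0$, because the cone over that set has
dimension at most $d$. The map $\chi:U\times W\to\mathbb A^\ell$,
$\chi(z,w)=z+w$, is then finite, and \'etale at the origin. Let
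$\mathcal O\subset\mathcal O'$ be the induced extension of local rings at the
origins, and let $(w)$ be the ideal generated by the coordinates of $W$.

The origin is the only complex zero of the ideal $h\cdot(w)$ in $\chi^{-1}(0)$.
So $\mathcal O'/h(w)$ is finite over $\mathcal O$, and by Nakayama's lemma
$\mathcal O\to\mathcal O'/h(w)$ is onto. Choose $\psi\in\mathcal O^\ell$ with
$\psi\circ\chi\equiv z$ modulo $h(w)$. Then
\[
R_0(\psi\circ\chi)\in h\,(1+(w)),\qquad R_j(\psi\circ\chi)\in h\,(z_j+(w)).
\]
The components of $\rho=R\circ\psi$ thus lie both in $\mathcal O'$ and in the
field of fractions of $\mathcal O$. By faithful flatness they lie in
$\mathcal O$. Finally $\rho\circ\chi\equiv z$ modulo $(w)$, so $\rho$ is the
identity on $U$.
\end{proof}

\end{document}
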